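\documentclass[11pt,letterpaper]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs,array,hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\E}[1]{\mathbb E\!\left[#1\right]}
\newcommand{\eps}{\varepsilon}
\newcommand{\ind}{\mathbf 1}
\DeclareMathOperator{\diam}{diam}
\title{Exact Envy-Free Division of Mixed Resources and Chores}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
We give a Las Vegas protocol that divides a resource completely and without
envy when valuations are signed nonatomic measures with nonzero totals. It
makes $n^{O(1)}(1+\log V)$ expected queries, where $V$ is the largest ratio
between an agent's total variation and her absolute net total. The protocol
knows neither $V$ nor where any valuation changes sign. For every fixed
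$n\ge3$, a lower bound of $\Omega(\log V)$ shows that the dependence on $V$
is optimal. Randomness is necessary: if a Cut query may return any legal
root, no deterministic protocol is bounded, even for three agents and
$V=1+\eps$. For chores, we give a deterministic protocol with
$O(n^5\log n)$ queries, improving the previous bound of $O(n^7\log n)$.
\end{abstract}

\section{Introduction}
An allocation is envy-free if every agent likes her own share at least as
much as any other. Many resources, such as land or a work schedule, have
both good and bad parts, and agents may disagree about which are which.
Their valuations are then signed measures. We ask how many Robertson--Webb
queries are needed to divide all of such a resource with no envy.

Polynomial bounds are now known when all values have one sign. Mackenzie
and Suzuki~\cite{MS26} obtained one for cake using randomness, Farhadi and
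Hajiaghayi~\cite{FH26} improved it and extended it to chores, and
Aziz~\cite{Aziz26} gave deterministic bounds for both. For signed
valuations, \cite{FH26} rules out any bound in terms of $n$ alone. Its hard
inputs have positive and negative masses that grow without limit and
nearly cancel. That paper leaves open whether inputs of bounded variation
admit a bounded protocol, and whether a protocol can have finite expected
cost on every input.

We answer both questions and determine the cost of cancellation. Let $V$ be
the largest ratio of total variation to absolute net total, so that $V=1$
for cake and for chores. One Las Vegas protocol uses
$n^{O(1)}(1+\log V)$ expected queries on every profile with nonzero totals.
For fixed $n\ge3$, order $\log V$ is necessary. Deterministic protocols
behave differently. When the oracle may choose among the roots of a Cut
query, an arbitrarily small negative part makes their complexity unbounded.

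We also improve the deterministic bound for chores to $O(n^5\log n)$. The
protocol needs only $O(\log n)$ calls to the trimming subroutine that
underlies earlier bounded protocols. Our results do not determine the
optimal dependence on $n$. In particular, the exponent in the signed
protocol is large and has not been optimized.

\begin{table}[t]
\centering\small
\begin{tabular}{@{}>{\raggedright\arraybackslash}p{.22\linewidth}>{\raggedright\arraybackslash}p{.35\linewidth}>{\raggedright\arraybackslash}p{.37\linewidth}@{}}
\toprule
Setting & Earlier result & This paper\\
\midrule
Mixed, randomized & No bound in $n$ alone~\cite{FH26} &
$n^{O(1)}(1+\log V)$; $\Theta(\log V)$ for fixed $n\ge3$
(Theorems~\ref{thm:upper} and~\ref{thm:lower})\\
\midrule
Mixed, deterministic & Impossible for unbounded $V$~\cite{FH26} &
Impossible for $V=1+\eps$ with arbitrary roots (Theorem~\ref{thm:det})\\
\midrule
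Chores, deterministic & $2^{n\log_2n+O(n)}$~\cite{FH26};
$O(n^7\log n)$~\cite{Aziz26} & $O(n^5\log n)$ (Theorem~\ref{thm:chores})\\
\bottomrule
\end{tabular}
\caption{Query bounds for complete, exactly envy-free allocations.}
\end{table}

\section{Model and main results}
Each of $n$ agents has a finite signed nonatomic Borel measure $v_i$ on
$I=[0,1]$. An allocation partitions $I$ into finite unions of intervals
$A_1,\ldots,A_n$. It is envy-free if $v_i(A_i)\ge v_i(A_j)$ for all $i,j$.
In the case of chores, each cost $c_i=-v_i$ is nonnegative. Writing $|v_i|$
for the total variation measure, the \emph{cancellation ratio} of a profile
with nonzero totals is
\[
 V=\max_i\frac{|v_i|(I)}{|v_i(I)|}.
\]

We use the queries of~\cite{FH26}. An Eval query returns $v_i([a,b])$. A
Cut query names an agent $i$, a bracket $[a,b]$, and a target $t$ between
$0$ and $v_i([a,b])$. It returns a \emph{root}, a point $x\in[a,b]$ with
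$v_i([a,x])=t$. A \emph{root rule} is a Borel function assigning a root to
every legal Cut query. It may depend on the profile and is unknown to the
protocol. The leftmost and rightmost rules are examples. We write $Q$ for
the number of queries. Exact computation is free, and randomized protocols
may draw uniform real numbers. Protocols are measurable in their random
tape and transcript.

\subsection{A randomized protocol for mixed resources}
\begin{theorem}\label{thm:upper}
There is a Las Vegas protocol that, for every signed profile with nonzero
totals and every root rule, returns a complete envy-free allocation with
\[
 \E{Q}\le n^{O(1)}(1+\log V).
\]
The protocol is not given $V$.
\end{theorem}
Different agents' totals may have different signs, and no bound on the
number of sign changes is assumed. Appendix~\ref{app:upper} contains the
proof.

\subsection{Lower bounds for mixed resources}
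\begin{theorem}\label{thm:lower}
Let $n\ge3$, $p\in(0,1]$, and $V\ge6$. Suppose that, under the leftmost
rule, a randomized protocol returns a complete envy-free allocation with
probability at least $p$ on every profile with totals one and cancellation
ratio at most $V$. Then on some such profile
\[
 \E{Q}\ge\frac p2\left\lfloor\frac{\log_3(V/2)-1}{n}\right\rfloor .
\]
\end{theorem}

\begin{theorem}\label{thm:det}
Let $n\ge3$ and $\eps>0$. No deterministic protocol with a bounded number of
queries returns a complete envy-free allocation for every root rule and
every profile with totals one and cancellation ratio at most $1+\eps$.
\end{theorem}
On the inputs of Theorem~\ref{thm:det}, the protocol of
Theorem~\ref{thm:upper} has polynomial expected cost. We do not know whether
Theorem~\ref{thm:det} remains true when leftmost roots are promised. Both
lower bounds are proved in Appendix~\ref{app:lower}.

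\subsection{Deterministic chores}
\begin{theorem}\label{thm:chores}
For $n\ge2$ finite nonnegative nonatomic costs, a deterministic protocol
returns a complete envy-free allocation with $O(n^5\log n)$ queries,
whichever legal roots are returned.
\end{theorem}
Appendix~\ref{app:chores} gives the proof. Outside its $O(\log n)$ trimming
calls, the protocol makes $O(n^4\log n)$ queries.

\section{Proof overview}
\subsection{Mixed resources: division without a residue}
Protocols for cake shrink a residue until some agents cease to care who
receives it. With signed values, a residue of small net value can contain
parts of large value. Our protocol therefore allocates everything in one
attempt.

We first split the resource into cells that are small relative to a scale
kept for each agent. Halving a cell for one agent can create large cells
for another. If this goes on for long, the cuts exhibit a large amount of
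variation for some agent, and we double her scale. Each scale doubles at
most $\log_2V$ times. This is the only place where $V$ enters.

Next, agents with similar cell values are grouped into classes. A proper
scoring rule distributes most cells, with a large advantage between
different classes. Each class keeps a small \emph{bank} of cells whose total
has the same sign for all its members. The bank serves as money within that
class. Random cuts measure how much its members typically disagree, and
supply pieces that make every comparison strict by a large multiple of that
disagreement.

Finally, each bank is divided along a tree that separates distant agents
first. An error made when dividing a group is shared equally by its members.
What remains between two agents is then proportional to their own
disagreement, however small, and their advantages cover it.

\subsection{Lower bounds}
The randomized bound reuses the moving frontier of~\cite{FH26}. By advancing
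it once for each agent, we preserve the next answer on nearly all random
tapes simultaneously. Each advance multiplies the variation bound by three.
The deterministic adversary perturbs the valuations at each new point by
much more than at all earlier points together. A generic choice of the
perturbation spoils every allocation that uses that point.

\subsection{Chores: many layers, two trims}
One agent repeatedly cuts the unallocated chores into a layer of equal
pieces. A piece that is unusually cheap for someone is topped up, and
smaller errors are left uncorrected. After $n$ top-ups, the stored pieces
can be arranged so that two groups strictly prefer their own shares. Only
then do we restore exact envy-freeness. The smaller group divides the
residue, so the population halves after at most two trims.

\section{Related work}
\paragraph{Cake and chores.}
Brams and Taylor~\cite{BT95} gave a finite cake protocol. Bounded protocols
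are due to Aziz and Mackenzie~\cite{AM16} for cake and Dehghani et
al.~\cite{DFHY18} for chores. Ye and Bai~\cite{YB26} reduced the cake bound
to a single exponential. Aziz~\cite{Aziz26} obtained $O(n^6\log n)$ for cake
and $O(n^7\log n)$ for chores. The randomized bounds of~\cite{MS26}
and~\cite{FH26} are $\widetilde O(n^{30})$ and $O(n^{12}\log n)$, and
\cite{Aziz26} reports a note of Mackenzie and Suzuki achieving
$\widetilde O(n^5)$ for cake. Quadratic lower bounds appear
in~\cite{Pro09,FH26}. For signed valuations, Segal-Halevi~\cite{Seg18}
studies the existence of connected envy-free divisions.

\paragraph{Techniques.}
Realizing the subsidies of Halpern and Shah~\cite{HS19} by random cuts,
after randomly perturbing an assignment problem, is the approach
of~\cite{MS26}. Witnesses of maximum determinant, and their stability under
deletion, are taken from~\cite{FH26}. Our higher-dimensional witnesses are
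the barycentric spanners of~\cite{AK08}. We also use the spherical scoring
rule; see~\cite{GR07}. The scale doubling, the separate banks, and their
complete division along a tree are new. For chores, the trimming algorithm
is Aziz's~\cite{Aziz26}, repair with buffers is due to
Psomas~\cite{Pso26} and Aziz, and the rounding follows Alon and
Graur~\cite{AG21}. Our contribution there is the layered construction that
halves the population.

\appendix
\section{Subsidies and rounding}
Throughout the proofs $n\ge2$. Whenever a protocol keeps a new cut point,
every participating agent evaluates it, at a cost of $O(n)$ queries. The
values of all unions of the resulting intervals are then known. Unspecified
choices follow fixed measurable rules. We use two standard facts.

\begin{lemma}[\cite{HS19}]\label{lem:subsidy}
Let at most $n$ agents have utilities $g_{ij}$ for as many bundles. A
maximum-weight assignment becomes envy-free when suitable subsidies $p_j$
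are added to the bundles. If some assignment has envy at most $\alpha$, the
subsidies can be taken in $[0,n\alpha]$.
\end{lemma}
\begin{proof}
Label the bundles so that the identity has maximum weight. Give the arc
$i\to j$ weight $g_{ij}-g_{ii}$. No cycle is positive. Let $p_i\ge0$ be the
largest weight of a path from $i$, so that $g_{ii}+p_i\ge g_{ij}+p_j$. A
simple path weighs at most $\sum_i(\max_jg_{ij}-g_{ii})$. A maximum-weight
assignment minimizes this sum, so it is at most $n\alpha$.
\end{proof}

\begin{lemma}\label{lem:vertex}
A fractional assignment of finitely many items to $q$ parts can be changed,
without enlarging its support or changing any agent's value for any part,
so that at most $(q-1)n$ items are split.
\end{lemma}
\begin{proof}
Take a vertex of the polytope of such assignments. It is defined by one
equation per item and $(q-1)n$ value equations. A vertex has no more
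positive coordinates than equations, and a split item uses at least two.
\end{proof}

\section{Randomized division of mixed resources}\label{app:upper}
Fix the following parameters. Each is bounded above and below by powers of
$n$.
\begin{gather*}
 T=17n,\quad \gamma=\frac1{4nT},\quad F=70n^2T^2,\quad \lambda=4n^3F,\quad
 L=100n^5\lambda,\quad r=n^3L,\\
 b=80n^4T^2L,\quad u=\frac{8T^2}b=\frac1{10n^4L},\quad
 \kappa=\frac1{8nb},\quad q=10^5n^5T^4br,\quad k=400T^2q^2.
\end{gather*}

\subsection{Scales and epochs}
Each agent has a \emph{scale} $a_i>0$. An interval $E$ is \emph{small} if
$|v_i(E)|\le a_i$ for all $i$, and \emph{large} otherwise. A partition of $I$
into $m$ intervals, called cells, is \emph{flat} if all cells are small,
$m\le Tk$, and
\begin{equation}\label{eq:flat}
 \sum_E|v_i(E)|\ge ka_i\qquad\text{for every }i.
\end{equation}
A flat partition has $m\ge k$.

\begin{proposition}[Trial]\label{prop:trial}
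Given a flat partition, a randomized procedure with $O(nq)$ queries does one
of the following: it returns a complete envy-free allocation; it finds a
point that divides a cell into two parts, at least one of them large; or it
fails. It fails with probability at most $1/2$.
\end{proposition}

\begin{proof}[Proof of Theorem~\ref{thm:upper}]
Each agent keeps a \emph{certificate}: at most $8k$ points such that every
partition using them satisfies her inequality~\eqref{eq:flat}. Initially
$a_i=|v_i(I)|/k$ and the certificate is empty.

An epoch starts from the partition formed by all certificate points. If a
cell $E$ has $|v_i(E)|>a_i$, agent $i$ \emph{halves} it, by a Cut with target
$v_i(E)/2$. If every cell is small, run a trial. Stop if it returns an
allocation, add its point to the partition if it finds one, and forget its
other cuts. The epoch ends after $4nk$ halvings. Each added point is
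followed by a halving, so there are at most $1+8nk+2\cdot4nk\le Tk$ cells.
Hence trials are run only on flat partitions.

During an epoch, maintain a family of disjoint intervals, initially empty.
When agent $i$ halves $E$, delete the member containing $E$, if any, and
insert both halves with label $i$. Every current cell lies inside a member
or is disjoint from all of them, so the family stays disjoint. It grows at
each halving. At the end of the epoch, some label $i$ therefore appears on
$4k$ intervals, each of absolute value greater than $a_i/2$ to $i$. Double
$a_i$, and take their endpoints as her new certificate.

A certificate implies $ka_i\le|v_i|(I)\le V|v_i(I)|$. Thus each scale
doubles at most $\log_2V$ times, and there are at most $1+n\log_2V$ epochs.
An epoch contains at most $4nk+1$ trials that do not fail. Each trial fails
with conditional probability at most $1/2$. The expected cost of an epoch is
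therefore $O(n^2kq)=n^{O(1)}$.
\end{proof}

The rest of this appendix proves Proposition~\ref{prop:trial}. The trial
cuts each cell at most once. It stops with the second outcome as soon as a
cut produces a large part. It fails if an instruction cannot be carried
out, or if its final allocation is not envy-free. All values in that final
test are known.

\subsection{Classes, banks, and probes}
For a vector $x$ indexed by cells, let $\|x\|^2=m^{-1}\sum_Ex(E)^2$. Rescale
each $v_i$, together with $a_i$, so that $\|v_i\|=1$.
By~\eqref{eq:flat}, $ka_i\le m$. Every small interval therefore has absolute
value at most $T$ to everyone, and $\sum_E|v_i(E)|\ge m/T$.

Join two agents if $\|v_i-v_j\|\le\gamma$, and call the connected components
\emph{classes}. In a class $C$, fix a member $a$. There is a sign
$s_C\in\{-1,1\}$ such that the set $\mathcal E_C$ of cells with
$s_Cv_a(E)>0$ satisfies $\sum_{\mathcal E_C}s_Cv_a(E)\ge m/(2T)$. Every
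member is within distance $n\gamma=1/(4T)$ of $a$. Consequently
\begin{equation}\label{eq:class}
 |\mathcal E_C|\ge\frac m{2T^2},\qquad
 \sum_{E\in\mathcal E_C}s_Cv_i(E)\ge\frac m{4T}\quad(i\in C).
\end{equation}
Draw $b$ independent uniform cells from $\mathcal E_C$. Their union is the
\emph{bank} $B_C$.

A \emph{probe} is a triple $(E,a,y)$ of a cell, an agent, and a number
$y\in[0,1]$. Its three \emph{pieces} are $E$ and the two parts produced by
$a$'s Cut on $E$ with target $yv_a(E)$. The root rule makes these pieces a
measurable function of the probe. Draw $q$ independent uniform probes.

Fail unless all bank cells and probe cells are distinct and
$s_Cv_i(B_C)\ge b/(8T)$ for every class $C$ and $i\in C$.
By~\eqref{eq:class}, a collision has probability at most
$4q^2T^2/m\le1/100$. By Hoeffding's inequality, the second test has failure
probability at most $n\exp(-b/(128T^4))\le1/100$. Now make the probe cuts.
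For $i\in C$ put
\[
 w_i=v_i/|v_i(B_C)|.
\]
Then $w_i(B_C)=s_C$, and $|w_i(P)|\le u$ for every small interval $P$.

The \emph{vector} of a small piece $P$ is $(v_1(P),\ldots,v_n(P))$. For the
analysis, the vector of a large piece is defined to be zero. Form $r$
\emph{batches} successively. Among the vectors of the remaining probes,
choose a linearly independent set of maximum size, and subject to that of
maximum Gram determinant. Break ties lexicographically, ordering probes by
their almost surely distinct numbers $y$. This set is the next batch.
Remove the at most $n$ probes that contribute to it.

By Cramer's rule, every vector available when a batch is chosen is a
combination of that batch with coefficients in $[-1,1]$. Let $Z$ consist of
the points of $[-T,T]^n$ that are such combinations of every batch. Call a
piece \emph{covered} if its vector lies in $Z$.

\begin{lemma}\label{lem:cover}
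An additional independent uniform probe has an uncovered piece with
probability at most $rn/q$, taken over all $q+1$ probes.
\end{lemma}
\begin{proof}
Run the selection on all $q+1$ probes. By symmetry, the additional probe is
removed with probability at most $rn/(q+1)$. If it is not removed, deleting
it changes no batch, and its vectors were available at every step.
\end{proof}

For $i,h$ in one class $C$, define the pseudometric
\[
 d_{ih}=\max_{z\in Z}\left|\frac{z_i}{|v_i(B_C)|}-\frac{z_h}{|v_h(B_C)|}\right|
 \le2u.
\]
A small covered piece $P$ satisfies $|w_i(P)-w_h(P)|\le d_{ih}$. Conversely,
if $d_{ih}>0$, every batch contains a piece with
$|w_i(P)-w_h(P)|\ge d_{ih}/n$.

\subsection{Seeds: strict comparisons within a class}
For each class $C$, each label $j\in C$, and each pair $\{i,h\}\subseteq C$
with $d_{ih}>0$, reserve $2L$ batches. The $r$ batches suffice. From each
reserved batch take one piece with $|w_i(P)-w_h(P)|\ge d_{ih}/n$, and list
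$L$ of these on which the difference has the same sign. Choose an
independent uniform $t\in\{0,\ldots,L-1\}$, and put the first $t$ listed
pieces into the \emph{seed} $S_j$. The seeds are disjoint.

\begin{lemma}\label{lem:seeds}
With probability at least $0.98$, the seeds of every class can be relabeled
and given subsidies $p'_j\in[0,3n^3Lu]$ so that
\begin{equation}\label{eq:seeds}
 w_i(S_i)+p'_i\ge w_i(S_h)+p'_h+\lambda d_{ih}\qquad(i,h\in C).
\end{equation}
\end{lemma}
\begin{proof}
Let $\Phi_{ij}$ be the largest total $w$-value of an assignment of the
class's seeds that gives $S_j$ to $i$. The difference $\Phi_{ij}-\Phi_{hj}$
equals $w_i(S_j)-w_h(S_j)$ plus a term depending only on the other seeds.
Fix all random choices except the one for $j$ and $\{i,h\}$. As that choice
increases, the difference moves monotonically in steps of at least
$d_{ih}/n$. At most $2n^2\lambda+1$ choices therefore give
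$|\Phi_{ij}-\Phi_{hj}|<n\lambda d_{ih}$. By a union bound over at most
$n^3/2$ triples, none of these inequalities holds, with probability at least
$0.98$.

In that event, label the seeds by a maximum-weight assignment. Rotating
seeds around a cycle in which $i$ takes $S_h$ loses at least
$\Phi_{hh}-\Phi_{ih}\ge n\lambda d_{ih}$. The loss is thus at least
$\lambda$ times the sum of $d$ over the cycle. Hence the arc weights
$w_i(S_h)-w_i(S_i)+\lambda d_{ih}$ have no positive cycle. Let $p'_i$ be the
largest weight of a path from $i$. This gives~\eqref{eq:seeds}. Each arc
weighs at most $n^2Lu+2\lambda u$, which gives the bound on $p'_i$.
\end{proof}

\subsection{The bulk: strict comparisons between classes}
The \emph{remnant} of a cell is what is left after removing seeds and banks.
It is the cell, one part of a probe cut, or empty, so it is small. At most
$nb+r\le q$ cells differ from their remnants. If $y_i$ is the vector of $i$'s
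values for the remnants, then
\[
 \|y_i-v_i\|\le T\sqrt{q/m}\le\gamma/8.
\]
Put $\hat y_i=y_i/\|y_i\|$. Its entries are at most $2T$ in absolute value,
and $\|\hat y_i-\hat y_j\|\ge\gamma/2$ for agents in different classes. With
$\bar y=n^{-1}\sum_j\hat y_j$, give agent $j$ the fraction
\[
 \frac1n+\frac{\hat y_j(E)-\bar y(E)}{4nT}
\]
of the remnant of $E$. These fractions are nonnegative and sum to one. In
$v_i$-units, agent $i$'s fractional share exceeds agent $j$'s by
\[
 \frac1{4nT}\sum_Ey_i(E)\bigl(\hat y_i(E)-\hat y_j(E)\bigr)
 =\frac{m\,\|y_i\|\,\|\hat y_i-\hat y_j\|^2}{8nT}.
\]
This is always nonnegative. Between different classes it is at least
\begin{equation}\label{eq:cross}
 \frac{m\gamma^2}{64nT}\ge4Tq.
\end{equation}

Apply Lemma~\ref{lem:vertex} and assign the split remnants arbitrarily. Each
value of each resulting \emph{bulk share} changes by at most $n^2T$ in
$v$-units, and by at most $n^2u$ in $w$-units. Within each class,
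Lemma~\ref{lem:subsidy} reassigns the bulk shares and supplies subsidies
$p''_j\in[0,2n^3u]$ that make them envy-free in $w$-units.

Let $p_j=p'_j+p''_j$, so that $0\le p_j\le5n^3Lu=1/(2n)$. For $j\in C$,
define the target
\[
 t_j=\frac1{|C|}+s_C(p_j-\bar p_C),
\]
where $\bar p_C$ is the mean of $p$ over $C$. The targets of a class sum to
one, and each is at least $1/(2n)$.

\subsection{Dividing a bank completely}
Fix a class $C$ and write $\omega_i=s_Cw_i$, so that $\omega_i(B_C)=1$.

\begin{lemma}\label{lem:bank}
The procedure below makes at most $2(|C|-1)$ cuts. If all bank cells and all
parts that it cuts are small and covered, it partitions $B_C$ into pieces
$Y_j$, $j\in C$, with
\begin{equation}\label{eq:bank}
 \bigl|(\omega_i(Y_i)-t_i)-(\omega_i(Y_j)-t_j)\bigr|\le\lambda d_{ij}
 \qquad(i,j\in C).
\end{equation}
\end{lemma}
\begin{proof}
Split $C$ recursively into singletons. To split a group $G$, delete a
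longest edge of its minimum spanning tree under $d$. If $i,j$ lie in
different children of $G$, then
\begin{equation}\label{eq:mst}
 \diam G\le n\,d_{ij}.
\end{equation}
Each group receives a piece $Y_G$, beginning with $Y_C=B_C$. This piece is a
union of \emph{items}: uncut cells and parts of earlier cuts. For any
$i\in C$, define the average error
\[
 e_i(G)=\frac1{|G|}\Bigl(\omega_i(Y_G)-\sum_{j\in G}t_j\Bigr).
\]
We maintain $|e_i(G)|\le1/(4n)$. At the root all errors are zero.

\emph{One split.}
Let $G$ have children $G_1,G_2$, and choose a cutter $a\in G$. We give each
child $G'$ a piece of $\omega_a$-value exactly
$\sum_{j\in G'}t_j+|G'|e_a(G)$. These two amounts are at least $1/(4n)$ and
sum to $\omega_a(Y_G)$. They are achieved fractionally by giving $G_1$ the
same fraction $f\in(0,1)$ of every item. Apply Lemma~\ref{lem:vertex} and
assign the at most $n$ split items arbitrarily. One side now has a surplus
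$x\in[0,nu]$ in the cutter's measure.

Call an uncut cell \emph{useful} if its $\omega_a$-value is at least
$\kappa$. The other uncut cells contribute at most $b\kappa=1/(8n)$ to a
side, and parts of earlier cuts contribute at most $4nu$. The useful cells
on each side therefore have total value at least
$1/(8n)-5nu\ge nu+\kappa$.

Draw $\xi$ uniformly from $[0,\kappa]$. The side with the surplus hands over
value $x+\xi$: it gives whole useful cells in a fixed order, followed by a
prefix of the next one. The other side hands over a prefix of value $\xi$ of
its first useful cell. Both prefixes come from legal Cuts by $a$. The
amounts are now exact, that is,
\begin{equation}\label{eq:exact}
 e_a(G_1)=e_a(G_2)=e_a(G).
\end{equation}

\emph{Errors.}
Rounding and transfers involve at most $n+nu/\kappa+3\le F$ items. Each has
$|\omega_i-\omega_h|\le d_{ih}$. Thus $(\omega_i-\omega_h)(Y_{G_1})$ is
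within $Fd_{ih}$ of $f(\omega_i-\omega_h)(Y_G)$, and likewise for $G_2$ with
$1-f$. The difference is zero at the root, and the depth is less than $n$.
Every group constructed so far consequently satisfies
\[
 |e_i(G)-e_h(G)|\le nFd_{ih}\qquad(i,h\in C).
\]
Together with~\eqref{eq:exact}, this shows that a child $G'$ of $G$ has
\begin{equation}\label{eq:step}
 |e_i(G')-e_i(G)|\le2nFd_{ia}.
\end{equation}
Summing from the root gives $|e_i(G')|\le4n^2Fu\le1/(4n)$, which maintains
the invariant.

Finally, let $G$ be the smallest group containing distinct agents $i,j$.
Every cutter at or below $G$ belongs to $G$. Sum~\eqref{eq:step} along the
paths from $G$ to $\{i\}$ and to $\{j\}$, and use~\eqref{eq:mst}:
\[
 |e_i(\{i\})-e_i(\{j\})|\le4n^2F\diam G\le4n^3Fd_{ij}=\lambda d_{ij}.
 \qedhere
\]
\end{proof}

\subsection{Correctness and success probability}
Each agent receives her seed, her reassigned bulk share, and her piece
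$Y_j$. These pieces partition $I$.

Suppose that the conclusions of Lemmas~\ref{lem:seeds} and~\ref{lem:bank}
hold. Within a class, \eqref{eq:bank} gives
$w_i(Y_i)-w_i(Y_j)\ge p_i-p_j-\lambda d_{ij}$. Adding~\eqref{eq:seeds} and
the subsidized bulk comparison shows that $i$ does not envy $j$.

In particular, $i$ likes her final bundle at least as much as the final
bundle containing her original bulk share. A final bundle in another class
contains the original bulk share of an agent of that class. Seeds and banks
consist of at most $nb+r+2n$ small intervals in total. Together with
rounding, they change a comparison by at most
$2T(n^2+nb+r+2n)\le4Tq$. By~\eqref{eq:cross}, there is no envy between
classes.

It remains to bound the probability of meeting an uncovered piece. Given
the probes, let $\rho(E,a)$ be the measure of the numbers $y\in[0,1]$ for
which $(E,a,y)$ has an uncovered piece. Let $X$ be the sum of $\rho(E,a)$
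over all drawn bank cells and all agents. Banks and probes are drawn
independently, and a bank cell has at most $2T^2$ times the uniform density.
Lemma~\ref{lem:cover} gives
\[
 \E{X}\le nb\cdot2T^2\cdot n\cdot\frac{rn}q .
\]
An uncovered bank cell makes $X\ge1$.

Consider a cut in Lemma~\ref{lem:bank}, and condition on everything before
its $\xi$ is drawn. If the cut falls in a given cell $E$, its target is $\xi$
plus a constant. Since $\omega_a(E)\le u$, the probability that it falls in
$E$ and produces an uncovered part is at most $(u/\kappa)\rho(E,a)$. There
are at most $2n$ such cuts, and $u/\kappa=64nT^2$. Some bank cell or part is
therefore uncovered with probability at most
$(1+128n^2T^2)\E{X}\le1/100$.

Collisions, the bank test, the seed choices, and uncovered pieces have total
probability at most $1/20$. Outside these events, the trial finds a large
part or an envy-free allocation. It makes at most $q+2n$ cuts. This proves
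Proposition~\ref{prop:trial}.\qed

\section{Lower bounds for mixed resources}\label{app:lower}
\subsection{The logarithmic dependence is necessary}
We use the following facts from~\cite[Lemmas H.3--H.5]{FH26}, with their
approximation factor set to one. For $n\ge3$ there is a family of
piecewise-constant profiles with totals one, each having a \emph{frontier}
$\ell<1$. Every density is constant and positive on the tail $(\ell,1]$. The
uniform profile belongs to the family with $\ell=0$.
\begin{enumerate}
\item No allocation that gives the entire tail to one agent is envy-free.
\item For any agent $j$ and $\ell'\in(\ell,1)$, the following
\emph{$j$-advance} gives a member with frontier $\ell'$. Agent $j$ is
unchanged. On $(\ell,\ell']$, every other agent receives $-2$ times $j$'s
density, and her total is restored on $(\ell',1]$.
\item Call a query \emph{protected} if its endpoints and its leftmost root,
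when it has one, lie in $[0,\ell]\cup\{1\}$. Advances preserve the legality
and the answer of a protected query.
\end{enumerate}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
An advance at most triples the largest tail value, and increases each
negative mass by at most twice that value. After $s$ advances from the
uniform profile, every total variation is therefore at most $2\cdot3^s$. Put
$h=\lfloor(\log_3(V/2)-1)/n\rfloor$, so that $nh+1$ advances are allowed,
and let $\delta=p/(2(nh+1))$.

For $t=1,\ldots,h$ and, within each $t$, for $j=1,\ldots,n$, do the
following. Consider the tapes not yet discarded whose $t$th query is
addressed to $j$. Their earlier queries are protected, so this request is
fixed. On each such tape, list its endpoints and, for a legal Cut, its root
in the current profile. By continuity of probability, some $\ell'\in(\ell,1)$
exceeds all listed points other than $1$, except on tapes of probability at
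most $\delta$. Discard those tapes and make a $j$-advance to $\ell'$. Agent
$j$ is unchanged, so the query is now protected on the remaining tapes. An
illegal request stays illegal, because its bracket value is preserved.

Make one more advance, past all output endpoints below $1$ on the remaining
tapes that return within $h$ queries, again discarding probability at most
$\delta$. Their outputs are unchanged and leave the tail whole, so they are
not envy-free. On the final profile, a correct return within $h$ queries has
probability at most $(nh+1)\delta=p/2$. The protocol must therefore exceed
$h$ queries with probability at least $p/2$.
\end{proof}

\subsection{Randomness is necessary}
\begin{proof}[Proof of Theorem~\ref{thm:det}]
Suppose that a protocol makes at most $q$ queries. Put $D=32n^{3q+1}$ and
$H_t=\eps D^{t-3q-1}/4$ for $1\le t\le3q+1$. We maintain a finite set $X$ and
a profile, initially $X=\{0,1\}$ and the uniform profile. The invariant is
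that no allocation with all boundaries in $X$ is envy-free.

To \emph{insert} a point $x\notin X$ while sparing an agent $a$, take a tent
function of height one at $x$ whose support avoids $X$. Subtract $h$ times
this tent from the cumulative function of every agent except $a$. At the
$t$th insertion we choose $h\in(0,H_t]$. Cumulative values on $X$ do not
change. Before this insertion, every $v_i$ differs from Lebesgue measure by
total variation at most
\[
 e=2\sum_{s<t}H_s\le4H_t/D.
\]

Consider an allocation with a boundary between different owners at $x$, and
with no other boundary in the tent's support. For the perturbed agents, one
bundle gains $h$, one loses $h$, and the others are unchanged. Since
$n\ge3$, two perturbed agents $i,j$ hold bundles with different coefficients
$\sigma_i,\sigma_j\in\{-1,0,1\}$. Write $|A|$ for length. If neither envies
the other, then
\[
 \bigl||A_i|-|A_j|+(\sigma_i-\sigma_j)h\bigr|\le2e.
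\]
This confines $h$ to an interval of length at most $4e$. At most $n^{3q+1}$
allocations have all boundaries in $X\cup\{x\}$ during the first $3q$
insertions. Together they exclude length at most $H_t/2$. Some $h$ therefore
preserves the invariant.

To answer a query, first insert its new endpoints, sparing any agent. Answer
an Eval from the current profile. For a Cut, choose a current root, repeating
the old answer if the query was asked before. If the root is new, insert it
while sparing the cutter. All answers stay valid, and at most $3q$ points
are inserted.

If the output has all boundaries in $X$, it is not envy-free. Otherwise
insert one of its other boundaries, with a tent avoiding the remaining ones,
and choose $h$ outside the one excluded interval. Again the output is not
envy-free. The final profile has totals one and variation at most
$1+4H_{3q+1}=1+\eps$. Take the root rule that gives the recorded answers and
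otherwise returns the leftmost root. The protocol fails on this input.
\end{proof}

\section{Deterministic chore division}\label{app:chores}
Pieces are ordered finite unions of intervals with known component costs.
Evaluating or cutting a prefix or suffix then takes one query. We prove the
following halving step. Only the participating agents are queried.

\begin{proposition}\label{prop:halve}
For $n\ge2$ agents and a piece $U$, two trims and $O(n^4\log n)$ further
queries produce a complete envy-free allocation of $U$, or an envy-free
partial allocation with the following property. There is a nonempty group
$G$ with $|G|\le n/2$, each of whose members finds every bundle outside $G$
costlier than her own by at least her cost of the residue.
\end{proposition}

The group $G$ can then divide the residue recursively without creating
envy. A trim costs $O(n^5\log n)$ by Lemma~\ref{lem:trim}. Summing over the
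halving populations proves Theorem~\ref{thm:chores}.

\subsection{Trimming}
Given $n$ labeled pieces, a \emph{trim} gives each agent a prefix of a
different piece, without envy, subject to the following \emph{anchoring}
condition. For every nonempty set $J$ of labels whose prefixes are not
whole, some holder of a label in $J$ has a cheapest prefix outside $J$. In
particular, some prefix is whole. For strictly increasing prefix costs, a
trim exists by~\cite[Lemma B.3]{FH26}. The next bound and its method are
Aziz's~\cite{Aziz26}. We include a proof of the form we need.

\begin{lemma}\label{lem:trim}
A trim can be computed with $O(n^5\log n)$ queries.
\end{lemma}
\begin{proof}
First let each prefix cost $c_{ij}:[0,1]\to\mathbb R$ be strictly increasing.
Fix a trim with lengths $x_j^*$, own costs $y_i^*$, and assignment $\pi^*$.
For each permutation $\pi$, keep $2n$ estimates, initially $x_j=1$ and
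$y_i=\min_jc_{ij}(1)$. Its update rules are
\[
 y_i\leftarrow\min\{y_i,c_{ij}(x_j)\},\qquad
 x_{\pi(i)}\leftarrow\min\{x_{\pi(i)},c_{i\pi(i)}^{-1}(y_i)\},
\]
for all $i,j$, with the inverse capped at one. An estimate is \emph{low} if
it is at most its starred value. A permutation is \emph{active} if some
estimate is not low.

An active permutation has a rule that makes a new estimate low, even when
its input, a low estimate, is replaced by the starred value. Suppose not.
Let $A$ and $P$ be its low agents and labels. Envy-freeness gives
$\pi(A)\subseteq P$. Also, $A$ contains every agent with a cheapest starred
prefix in $P$. Hence $A$ is exactly the set of holders of $P$. All whole
labels are in $P$, so anchoring forces $P$ to contain every label. This
contradicts activity.

Suppose at most $M$ permutations are active; initially $M=n!$. Put
$d=\lceil M/(8n)\rceil$. In one round, sort the estimates of each coordinate
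in decreasing order. Form a grid from positions $1,1+d,1+2d,\ldots$ up to
$M+1$, together with position $M+1$ if it exists. Query all $n$ relevant
functions at each grid point, using $O(n^3)$ queries in total. Every
permutation applies its rules with inputs rounded up to the grids.

At most $M$ estimates of a coordinate exceed its starred value. Hence at
most $d-1$ low estimates are rounded above it. All but at most
$2n(d-1)\le M/4$ active permutations therefore gain a low estimate. One that
is still active after $8n$ rounds has missed at least $6n$ gains, so at most
$M/3$ are. Replace $M$ by $\lfloor M/3\rfloor$ and repeat. After
$O(n\log n)$ repetitions, none is active. The estimates of $\pi^*$ never
fall below the starred values. The coordinatewise maximum over permutations
is therefore $(x^*,y^*)$. Evaluate these prefixes and choose an assignment
that makes them a trim.

General costs are handled by formal perturbation, as
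in~\cite[Appendix B.4]{FH26}. Keep an ordered list of marks on each piece,
allowing several marks at one point. Compare costs lexicographically as
pairs (real cost, label), giving the empty and whole marks labels $0$ and
$1$. At an Eval, choose the label so that the agent's known costs on that
piece remain strictly increasing. At a Cut, reuse a mark with the target
cost, or insert one between the agent's two known marks that bracket it. Its
location is that of a bracketing mark with the right real cost, if there is
one, and otherwise comes from a real Cut. Every finite transcript is
consistent with strictly increasing costs, so the algorithm succeeds. Formal
inequalities and ties imply the corresponding real ones.
\end{proof}

\begin{lemma}\label{lem:gap}
Measure each agent's cost by a positive multiple $\nu_i$ of $c_i$. Suppose
that the input pieces have an assignment with envy at most $\alpha$, and a
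trim removes suffixes $T_j$. No nonempty set $J$ of trimmed labels satisfies
$\nu_i(T_j)-\nu_i(T_l)>\alpha$ for all $i$, $j\in J$, and $l\notin J$.
\end{lemma}
\begin{proof}
Each original owner of a label in $J$ would strictly prefer its prefix to
every prefix outside $J$. These owners would be the holders of $J$, contrary
to anchoring.
\end{proof}

\subsection{From a fractional separation to a smaller group}
Let $U$ be partitioned into bundles $W_1,\ldots,W_n$ and a \emph{bank} $R$ of
positive cost to all agents. Write $\nu_i=c_i/c_i(R)$. A
\emph{$\gamma$-plan}, where $0<\gamma\le1$, partitions $R$ into known cells
and distributes them fractionally, giving each bundle at least a $1/(2n)$
fraction of each cell. The resulting fractional bundles must have an
envy-free assignment. Moreover, the agents must form two nonempty groups,
each agent preferring her own bundle to all bundles of the other group by at
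least $\gamma$ in $\nu_i$-units.

\begin{lemma}\label{lem:plan}
Given a $\gamma$-plan, one trim and $O(n^4\log(n/\gamma))$ further queries
give the conclusion of Proposition~\ref{prop:halve}.
\end{lemma}
\begin{proof}
Put $\beta=\gamma/(8n^2)$ and $\delta=\beta/(8n)$. Divide each bundle's
fractional addition into $n$ \emph{buffers}, each a $\beta$ fraction of every
cell, and one main part.

We realize these $O(n^2)$ parts within error $\delta$ for everyone,
following~\cite{AG21,Aziz26}. Lemma~\ref{lem:vertex} leaves $O(n^3)$ split
cells. In each of them, every agent marks her half-cost point. Cut at a
median mark, weighting agent $i$ by her $\nu_i$-cost of the cell. Each child
has at most $3/4$ of its parent's total normalized cost. Let the children
inherit the fractions, and repeat. After $O(\log(n/\gamma))$ rounds, the
split cells cost at most $\delta$ in total and can be assigned arbitrarily.
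Each round uses $O(n^4)$ queries.

Put the buffers at the end of each bundle. The envy is at most
$2(n+1)\delta$. Trim the bundles, and let $k_j$ count the buffers entirely
removed from label $j$. Some $k_j$ is zero. If another equals $n$, some value
$k\in\{1,\ldots,n-1\}$ is missed. Every label with $k_j>k$ then loses at
least
\[
 (k+1)(\beta-\delta)-k(\beta+\delta)>2(n+1)\delta
\]
more than every other label, contradicting Lemma~\ref{lem:gap}. Thus the
residue lies within the buffers and costs at most
$n^2(\beta+\delta)\le\gamma/4$.

Each agent still prefers her planned label to every label of the other group
by more than $\gamma/4$. Hence she holds a label of her own group, with at
least that advantage. Take $G$ to be the smaller group.
\end{proof}

Agents \emph{$\zeta$-disagree} on a known piece $D\subseteq R$ if two of the
values $\nu_i(D)$ differ by more than $\zeta$.

\begin{lemma}\label{lem:disagree}
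If the bundles $W_j$ have an assignment with envy at most $1/(4n^2)$, and the
agents $\zeta$-disagree on some $D$, then a $\zeta/(8n^2)$-plan can be
computed without queries.
\end{lemma}
\begin{proof}
Lemma~\ref{lem:subsidy}, applied to negated costs, reassigns the bundles and
gives subsidies $p_j\in[0,1/(4n)]$ with mean $\bar p$. Choose $\vartheta$
between the extreme values of $\nu_i(D)$, at distance at least $\zeta/(2n)$
from all of them. Let $G=\{i:\nu_i(D)>\vartheta\}$. Give agent $j$ the
fraction
\[
 \frac1n-(p_j-\bar p)
 -\frac1{4n}\Bigl(\ind_{j\in G}-\frac{|G|}n\Bigr)(\ind_{E=D}-\vartheta)
\]
of each cell $E\in\{D,R\setminus D\}$. The first two terms remove all envy.
The last changes no comparison within a group, and gives agent $i$ an
advantage $|\nu_i(D)-\vartheta|/(4n)$ over the other group.
\end{proof}

\subsection{Building layers}
If some agent has zero cost for $U$, she takes all of it. Otherwise, we now
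find a complete envy-free allocation or an $n^{-O(1)}$-plan, using at most
one trim and $O(n^4)$ further queries. In this appendix put
\[
 K=3n+1,\quad N=Kn,\quad \lambda=\frac1{200n^4},\quad
 \zeta=\frac\lambda4,\quad M=\frac1{4N\lambda}.
\]
Then $N\le4n^2$, $N\zeta\le1/8$, and $M\ge N$.

The state consists of a bank $R$, initially $U$, and at most $n$
\emph{layers}. A layer has $N$ pieces, which have equal cost to agent~$1$
when it is created. At that time, agent $i$'s \emph{benchmark} $\theta_i$ for
the layer is fixed as her $2n$th largest cost of a piece. A piece $P$
\emph{suits} her if $c_i(P)\le\theta_i$. Her \emph{shortfall} on it is
$\theta_i-c_i(P)$. At most $n$ pieces will be enlarged and \emph{marked},
each suiting an agent called its \emph{caller}. Unmarked pieces suit
agent~$1$.

\begin{lemma}\label{lem:hall}
For $K'\ge3n$, any $K'n$ pieces of a layer can be distributed so that each
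agent receives $K'$ pieces that suit her.
\end{lemma}
\begin{proof}
Every piece suits somebody, and fewer than $3n$ pieces fail to suit a given
agent. Thus a nonempty set of at most $K'$ pieces has a suitable agent, and
a larger set contains a suitable piece for every agent. Apply Hall's theorem
with capacities $K'$.
\end{proof}

Distributing all layers in this way gives the \emph{standard allocation}. If
agent $i$'s shortfalls are at most $e_i$, her envy is at most $Ne_i$. We
maintain two invariants, with $\nu_i=c_i/c_i(R)$ for the current bank.
\begin{enumerate}
\item[(a)] Every $c_i(R)$ is positive, and every shortfall is at most
$8\lambda$ in $\nu_i$-units.
\item[(b)] Every marked piece exceeds agent~$1$'s benchmark by at least
$\lambda/2$ in $\nu_1$-units.
\end{enumerate}
By~(a), the standard allocation has envy at most $8N\lambda\le1/(4n^2)$. Any
$\zeta$-disagreement in $R$ therefore gives a plan, by
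Lemma~\ref{lem:disagree}. The bank only shrinks, so (b) persists once it
holds for a piece. Until $n$ pieces are marked, perform whichever of the
following steps applies.

\paragraph{Top-up.}
Suppose a piece has a shortfall of at least $\lambda$ in some agent's units.
Each agent with a positive shortfall on it cuts a prefix of $R$ equal to
that shortfall. Let $D$ be the longest prefix, and call its cutter the
caller. If the agents $\zeta$-disagree on $D$, stop with a plan. Otherwise
$\lambda/2\le\nu_i(D)\le9\lambda$ for all $i$. Move $D$ from the bank to the
piece, and mark it. The piece suits its caller, satisfies~(b), and has no
positive shortfall. It will not be chosen again.

\paragraph{New layer.}
Suppose all shortfalls are below $\lambda$. Agent~$1$ cuts $R$ into equal
pieces $P_1,\ldots,P_N$. If the agents $\zeta$-disagree on one of them, stop
with a plan. Otherwise regard them as a provisional layer, and let
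$e_i\ge0$ be agent $i$'s largest shortfall, in cost units, over all layers
including this one. Then $e_i\le\lambda c_i(R)$. If every $e_i$ is zero, the
standard allocation is complete and envy-free.

Otherwise each agent with $e_i>0$ cuts a suffix of $P_1$ of cost $Me_i$.
This is possible because $Me_i\le c_i(R)/(4N)\le c_i(P_1)$. Let $S_1$ be the
longest of these suffixes. Thus $c_i(S_1)\ge Me_i$ for all $i$, with equality
for at least one agent. Agent~$1$ cuts a suffix $S_l$ of cost $c_1(S_1)$
from every other $P_l$. Put $B=\bigcup_lS_l$. Call these suffixes
\emph{regular} if
\[
 c_i(B)>0\quad\text{and}\quad
 \left|\frac{c_i(S_l)}{c_i(B)}-\frac1N\right|\le\zeta
 \qquad\text{for all }i,l.
\]
If they are not regular, finish by Lemma~\ref{lem:irregular} below.

If they are regular, create the layer $\{P_l\setminus S_l\}$ and make $B$ the
bank. In the new units, every $e_i$ is at most $4.5\lambda$, and some $e_i$
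is at least $3.5\lambda$. Removing the suffixes changes each shortfall of
the provisional layer by at most $2\zeta=\lambda/2$. The largest shortfall
therefore lies in $[3\lambda,5\lambda]$, and the next step is a top-up. At
most $n$ top-ups leave a fraction $1-9n\lambda\ge5/8$ of the bank, so (a) is
maintained.

Each layer is followed by a new mark. Hence there are at most $n$ layers,
counting a provisional one. Each costs $O(nN)=O(n^3)$ queries.

\begin{lemma}\label{lem:irregular}
If the suffixes are not regular, one trim gives a complete envy-free
allocation or an $n^{-O(1)}$-plan.
\end{lemma}
\begin{proof}
The standard allocation that includes the provisional layer has envy at most
$Ne_i\le c_i(B)$. Remove $B$ from its bundles, which leaves envy at most
$2c_i(B)$, and trim them. The result is envy-free, with residue
$R'=B\cup\bigcup_jT_j$. If some agent has zero cost for $R'$, she takes it.

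Otherwise normalize by $R'$, and put $\zeta'=\zeta/(16n^2)$. We claim that
the agents $\zeta'$-disagree on $B$, on some $S_l$, or on some $T_j$.
Lemma~\ref{lem:disagree} then applies.

Suppose not, and let $z=\nu_1(B)$. The envy before trimming is at most
$2z+2\zeta'$. One of the numbers $\nu_1(T_j)$ is zero. By
Lemma~\ref{lem:gap}, consecutive ones in sorted order differ by at most
$2z+4\zeta'$. Hence
\[
 1\le z+n^2(2z+4\zeta')\le3n^2z+\tfrac14,
\]
so $z\ge1/(4n^2)$. It follows that $\nu_i(B)\ge1/(8n^2)$ for every $i$.
Also $|\nu_i(S_l)-\nu_i(B)/N|\le2\zeta'$. Dividing by $\nu_i(B)$ shows that
the suffixes are regular, a contradiction.
\end{proof}

\subsection{A plan from the marked pieces}
\begin{lemma}\label{lem:marks}
Once $n$ pieces are marked, a $\lambda/(8n)$-plan can be computed without
queries.
\end{lemma}
\begin{proof}
A \emph{row} consists of one piece from each layer. Let $g_i(A)$ be the sum
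of agent $i$'s shortfalls on the row $A$, in $\nu_i$-units. It equals
$-\nu_i(A)$ plus a constant depending only on $i$, so it represents her
preferences over rows. By~(a), $g_i(A)\le\eta:=8n\lambda$.

A \emph{market} is a family of $n$ disjoint rows. By
Lemma~\ref{lem:subsidy}, it has an assignment, subsidies $p_A$, and
utilities $\phi_i$ such that $\phi_i\ge g_i(A)+p_A$, with equality on $i$'s
own row. We form three markets on disjoint pieces. Suitable unmarked pieces
are always available, since $N\ge7n$, the markets use $3n$ pieces of each
layer, and fewer than $2n$ unmarked pieces fail to suit a given agent.

In the first market, each row contains one marked piece and, in the other
layers, unmarked pieces that suit its caller. Let $a$ be the caller for the
row assigned to agent~$1$. By~(b), this market has
$\phi_a-\phi_1\ge\lambda/2$.

The second market uses only unmarked pieces that cost $a$ at least her
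benchmark. Each layer originally had at least $2n$ such pieces, and the
first market used $n$ pieces, including all marked ones. Here $g_1=0$ and
$g_a\le0$ on every row, so $\phi_a-\phi_1\le0$.

In the third market, row $i$ consists of pieces that suit $i$. The envy of
that assignment is at most $\eta$. Its subsidies can therefore be taken in
$[0,n\eta]$, and its utilities $\psi_i$ lie in $[0,(n+1)\eta]$.

For one of the first two markets, the numbers $f_i=\phi_i-\psi_i$ span a
range of at least $\lambda/4$. Choose
$\vartheta\in[\max f-\lambda/4,\max f]$ at distance at least $\lambda/(8n)$
from every $f_i$. The set $G=\{i:f_i>\vartheta\}$ is nonempty and proper.
Its members take their rows from that market, with subsidies
$p_A-\vartheta$. The other agents take their rows and subsidies from the
third market.

Agent $i$ now values rows held in $G$ at most
$\phi_i-\vartheta=\psi_i+(f_i-\vartheta)$, and other held rows at most
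$\psi_i$. Her own row attains the larger of these bounds. The subsidized
rows are thus envy-free, with advantage at least $\lambda/(8n)$ between the
groups.

The subsidies are small. If $i\in G$ holds $A$, then
$p_A-\vartheta=\psi_i+(f_i-\vartheta)-g_i(A)\ge-\eta$. Some agent $h$, the
caller or agent~$1$, has $g_h(A)\ge0$. Hence
$p_A-\vartheta\le\phi_h-\vartheta\le\psi_h+\lambda/4\le(n+2)\eta$.

Each layer has $3n\cdot n$ pieces outside the held rows. Distribute them by
Lemma~\ref{lem:hall}. The resulting bundles have envy at most $3n\eta$, so
reassignment and subsidies of at most $3n^2\eta$ make them envy-free. Add
them to the held rows. The total subsidies $p_j$ span a range of at most
$(3n^2+n+3)\eta\le1/(2n)$. Giving agent $j$ the fraction $1/n-(p_j-\bar p)$
of the bank is the required plan.
\end{proof}

In every case, at most one trim and $O(n^4)$ further queries give a complete
envy-free allocation or an $n^{-O(1)}$-plan. Lemma~\ref{lem:plan} now proves
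Proposition~\ref{prop:halve}, and with it Theorem~\ref{thm:chores}.

\end{document}
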